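\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Mpara}{\mathcal{M}_{\|}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Ricci-flat metrics without moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed Ricci-flat manifolds whose metric has no Einstein deformation other than rescaling. For some of them a rigidity theorem of Mostow type holds: every closed Riemannian manifold of non-negative scalar curvature which is homeomorphic to such a manifold is homothetic to it. These examples are K\"ahler and carry parallel spinors. They come from a criterion which decides when a $p$-group of isometries of a manifold $X$ is induced by a free action on a power of $X$ that permutes the factors transitively.
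\end{abstract}

\maketitle

\section{Overview of the results}

Let $M$ be a closed connected manifold whose universal covering is spin. We write $\Mpara(M)$ for the set of metrics on $M$ whose lift admits a non-zero parallel spinor. These metrics are Ricci-flat, and they account for all known closed Ricci-flat manifolds.

Ammann, Kr\"oncke, Wei\ss{} and Witt \cite{akww} proved that the holonomy group is locally constant on $\Mpara(M)$ and that the premoduli space is smooth. They pointed out that little is known about manifolds which are locally reducible but not simply connected. Their work also leaves open which moduli spaces occur, and in particular whether the moduli space can be a point. To our knowledge, every closed Ricci-flat manifold of dimension at least two whose deformations have been computed has deformations other than rescaling. For flat manifolds this is always so, by a theorem of Hiss and Szczepa\'nski \cite{hs}.

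In this article we show that Ricci-flat metrics can be rigid, in a strong global sense. There are closed manifolds which carry exactly one metric of non-negative scalar curvature up to scaling and diffeomorphisms, see Theorem~\ref{thm.main}. This metric is Ricci-flat and strictly stable. The examples belong to the locally reducible case. They rest on Theorem~\ref{thm.real}, which determines the $p$-groups that can act on a de Rham factor when the full holonomy is irreducible. An explicit isolated Ricci-flat metric in dimension $150$ is given in Corollary~\ref{cor.quintic}.

The manifolds of Theorem~\ref{thm.main} have very large dimension. We do not obtain a rigid example with irreducible restricted holonomy, and we do not decide whether there are closed Ricci-flat manifolds with generic holonomy.

\section{Moduli of Ricci-flat metrics}

{\bf Conventions.} Manifolds are closed, connected and of dimension at least two, apart from universal coverings. We call a Riemannian manifold \emph{irreducible} if its restricted holonomy group acts irreducibly. The letter $p$ denotes a prime.

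\medskip

Let $(M,g)$ be Ricci-flat. We denote by $\cE(M,g)$ the kernel of the Lichnerowicz Laplacian on trace-free, divergence-free symmetric $2$-tensors. This is the space of infinitesimal Ricci-flat deformations. The metric is \emph{stable} if the operator is non-negative on these tensors, and \emph{strictly stable} if it is positive. Metrics in $\Mpara(M)$ are stable \cite{wang91,dww}. If $\cE(M,g)=0$, then $g$ is isolated among Einstein metrics, up to scaling and diffeomorphisms \cite[Chapter~12]{besse}. See \cite{ss} for a recent survey.

For simply connected irreducible manifolds with a parallel spinor, $\dim\cE$ is given by Table~\ref{tab}, see \cite{wang89,besse,joyce}. We know of no example for which the last column vanishes. For Calabi--Yau threefolds this would require $(h^{1,1},h^{2,1})=(1,0)$; the pair $(1,1)$ was attained by Braun \cite{braun} on a free quotient. Free quotients have fewer deformations than their coverings, but a given manifold has few of them. Thus $\dim\cE$ drops from $57$ for a K3 surface to $29$ for an Enriques surface and to $15$ for Hitchin's quotient by $(\Z/2)^2$ \cite{hitchin}.

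\begin{table}[ht]
\begin{tabular}{|l|c|c|c|}
\hline
holonomy & dimension & parallel spinors & $\dim\cE$\\ \hline
$\mathrm{SU}(m)$, $m\geq3$ & $2m$ & $2$ & $h^{1,1}-1+2h^{m-1,1}$\\
$\mathrm{Sp}(k)$, $k\geq 1$ & $4k$ & $k+1$ & $3(b_2-3)$\\
$\mathrm{G}_2$ & $7$ & $1$ & $b_3-1$\\
$\mathrm{Spin}(7)$ & $8$ & $1$ & $b_4^-$\\ \hline
\end{tabular}
\medskip
\caption{Parallel spinors and deformations in the irreducible case.}\label{tab}
\end{table}

The shape of a rigid example is forced. Suppose that $\cE(M,g)=0$. A proper invariant subspace of the full holonomy group would give a parallel trace-free tensor, hence an element of $\cE(M,g)$. So the full holonomy is irreducible. By \cite{hs}, $g$ is then not flat, and it follows that the universal covering has no Euclidean factor. By the theorems of Cheeger--Gromoll \cite{cg} and de Rham,
\[
M=X^n/G,
\]
where $X$ is closed, simply connected and irreducible, and $G$ is a finite group of isometries which acts freely and permutes the factors transitively.

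This suggests the following notion. Let $X$ be simply connected and irreducible, so that every isometry of $X^n$ permutes the factors. Let $G\subset\Isom(X^n)$ be a finite group which is transitive on the factors. The stabiliser $K\subset G$ of the first factor acts on this factor through a homomorphism $\phi\colon K\to\Isom(X)$. We call $H=\phi(K)$ the \emph{factor group} of the action. A finite group $H\subset\Isom(X)$ is \emph{realisable} if it is the factor group of a free action for some $n$. We shall see that the deformations of $X^n/G$ are those of the orbifold $X/H$. The point is that $H$ need not act freely.

\begin{theorem}[Rigidity of the metric]\label{thm.main}
There are closed Ricci-flat K\"ahler manifolds $(M,g)$ of arbitrarily large dimension with the following properties.
\begin{enumerate}[(i)]
\item The canonical bundle is trivial, $b_2(M)=1$ and $H^1(M,T_M)=0$. In particular, $M$ is spin and carries parallel spinors.
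\item The metric $g$ is strictly stable.
\item Let $(M',g')$ be a closed Riemannian manifold of non-negative scalar curvature which is homeomorphic to $M$. Then $(M',g')$ is isometric to $(M,cg)$ for some constant $c>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Realisation of $p$-groups]\label{thm.real}
Let $X$ be a closed, simply connected, irreducible Riemannian manifold, and let $H\subset\Isom(X)$ be a non-trivial finite $p$-group. Then $H$ is realisable if and only if its centre contains an element of order $p$ without fixed points.
\end{theorem}

Free quotients of products by groups which exchange factors have been used before. Beauville surfaces of mixed type \cite{bcg} are rigid quotients of this kind with negative curvature factors, and Krug \cite{krug} studies quotients of products with trivial canonical bundle. Quotients of tori which are rigid as complex manifolds appear in \cite{bg}. By \cite{hs} their flat metrics always deform.

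\section{Free actions on products}

We first translate freeness into group theory. Let $G$ be a finite group, $K\subset G$ a subgroup of index $n$, and $\phi\colon K\to H\subset\Isom(X)$ an epimorphism. The \emph{induced action} is the action of $G$ on
\[
\{u\colon G\to X\mid u(k\gamma)=\phi(k)u(\gamma)\text{ for all }k\in K,\ \gamma\in G\}\cong X^n
\]
given by $(a\cdot u)(\gamma)=u(\gamma a)$. It is isometric and transitive on the factors, and its factor group is $H$.

\begin{lemma}\label{lem.free}
An isometric action of $G$ on $X^n$ which is transitive on the factors is free if and only if every element of prime order in $G$ is conjugate to some $k\in K$ such that $\phi(k)$ has no fixed point.
\end{lemma}

\begin{proof}
It suffices to consider an element $a$ of prime order $q$. Its orbits on the set of factors have size $1$ or $q$. On the product of the factors in an orbit of size $q$ it has a fixed point: choose a point in one factor and transport it to the others by the powers of $a$. Hence $a$ has no fixed point on $X^n$ if and only if it preserves some factor and has no fixed point there. After conjugation this is the first factor.
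\end{proof}

The next proposition is the main step. As in the theorem of Auslander and Kuranishi \cite{ak}, we pass to a group whose elements of prime order lie in an abelian normal subgroup. In addition, this subgroup has to be detected by the conjugates of a single character. We achieve this with non-abelian congruence groups, using the familiar fact that the $p$-th power map shifts the congruence filtration by one step, compare \cite{ddms}. We write $\Ver\colon G\to K/[K,K]$ for the transfer.

\begin{proposition}\label{prop.group}
Let $H$ be a finite $p$-group and $z\in H$ a central element of order~$p$. Then there are a finite $p$-group $G$, a subgroup $K$ of arbitrarily large index and an epimorphism $\phi\colon K\to H$ such that:
\begin{enumerate}[(i)]
\item every element of order $p$ in $G$ is conjugate to an element of $K$ which $\phi$ maps to a generator of $\langle z\rangle$;
\item for every character $\psi\colon H\to\C^*$, the character $\psi\circ\phi\circ\Ver$ of $G$ is trivial.
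\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=|H|$ and $d=m+1$. Let $R$ be the ring of $d\times d$ matrices over the $p$-adic integers $\Z_p$. Then $\Gamma=1+p^2R$ is a pro-$p$ group. For a matrix $x$ let $\chi(x)=x_{dd}$.

\smallskip
\emph{Step 1: a subgroup mapping onto $H$.} The regular representation embeds $H$ in the group of upper unitriangular $m\times m$ matrices over $\F_p$. Take its preimage in the unitriangular group over $\Z_p$. Conjugate this preimage by a diagonal matrix so that the entry in position $(a,b)$ is multiplied by $p^{2(b-a)}$, and place the result in the upper left block of a $d\times d$ matrix. We obtain a closed subgroup $S\subset\Gamma$ and an epimorphism $\pi\colon S\to H$ with open kernel. Every $s\in S$ has the form $\diag(s',1)$. So $\chi(sxs^{-1})=\chi(x)$ for all $x$, and the last row of $s-1$ vanishes.

\smallskip
\emph{Step 2: a filtration adapted to $\chi$.} Define
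\[
L=\{x\in M_d(\Q_p)\mid \chi(\gamma x\gamma^{-1})\in\Z_p\text{ for all }\gamma\in\Gamma\}.
\]
This is a $\Z_p$-module which is invariant under conjugation by $\Gamma$. We claim that
\begin{equation}\label{eq.L}
R\subset L\subset p^{-4}R.
\end{equation}
The first inclusion is clear. For the second, let $t=p^2$ and $a,b<d$, and let $E_{ab}$ denote the matrix units. For $\gamma$ equal to $1$, $1+tE_{da}$, $1+tE_{bd}$ and $(1+tE_{da})(1+tE_{bd})$, the number $\chi(\gamma x\gamma^{-1})$ equals, respectively,
\[
x_{dd},\quad x_{dd}+tx_{ad},\quad x_{dd}-tx_{db},\quad
(1+t^2\delta_{ab})(x_{dd}-tx_{db})+tx_{ad}-t^2x_{ab}.
\]
If $x\in L$, it follows that $x_{dd}$, $tx_{ad}$, $tx_{db}$ and $t^2x_{ab}$ lie in $\Z_p$. This proves \eqref{eq.L}.

By \eqref{eq.L} we have $L\cdot L\subset p^{-8}L$. Hence $\Gamma_i=1+p^iL$ is an open normal subgroup of $\Gamma$ for $i\geq9$. If $i\leq l\leq 2i-8$, then $1+p^ix\mapsto x$ induces an isomorphism
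\begin{equation}\label{eq.layer}
\Gamma_i/\Gamma_l\cong L/p^{\,l-i}L .
\end{equation}
Choose any $e$ with $p^e\geq|H|$. Then choose $j\geq e+9$ so large that $S\cap\Gamma_j\subset\ker\pi$, and put $k=j+e$. Thus \eqref{eq.layer} applies whenever $j\leq i\leq l\leq k+1$. We define
\[
G=\Gamma/\Gamma_{k+1},\qquad K=S\Gamma_k/\Gamma_{k+1},\qquad
\phi\bigl(s(1+p^kx)\bigr)=\pi(s)\,z^{\chi(x)}
\]
for $s\in S$ and $x\in L$. The formula gives a homomorphism on $S\ltimes\Gamma_k$, because $\chi$ is $S$-invariant and $z$ is central. It descends to $K$, because it is trivial on $\Gamma_{k+1}$ and both $\pi(s)$ and $z^{\chi(x)}$ are trivial when $s=1+p^kx$ lies in $S\cap\Gamma_k$. Clearly $\phi$ is onto.

\smallskip
\emph{Step 3: elements of order $p$.} Let $1+y\in\Gamma$ satisfy $(1+y)^p\in\Gamma_{k+1}$. Since $y\in p^2R$, the binomial formula gives $(1+y)^p-1=pyu$ with $u\in 1+pR$. So $u$ is invertible in $R$, and \eqref{eq.L} yields $y\in p^{k-4}R$. Then $y^2R\subset p^{2k-8}R\subset p^{k+1}L$. Therefore
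\[
py\equiv(1+y)^p-1\equiv0\pmod{p^{k+1}L}.
\]
Hence every element of order $p$ in $G$ is represented by $1+p^kx$ with $x\in L\setminus pL$. As $x/p\notin L$, there is $\gamma\in\Gamma$ with $\chi(\gamma x\gamma^{-1})\notin p\Z_p$. The conjugate $1+p^k\gamma x\gamma^{-1}$ lies in $K$, and $\phi$ maps it to a generator of $\langle z\rangle$. This proves (i).

\smallskip
\emph{Step 4: the index and the transfer.} Let $K_1=S\Gamma_j/\Gamma_{k+1}$. The last rows of the elements of $L$ form a free $\Z_p$-module $L'$ of rank $d$. Sending $1+p^jx$ to the last row of $x$ defines an epimorphism $\Gamma_j\to L'/p^eL'$, which is trivial on $(S\cap\Gamma_j)\Gamma_k$. Thus
\[
[K_1:K]=[\Gamma_j:(S\cap\Gamma_j)\Gamma_k]\geq p^{ed}\geq p^{e+1}.
\]
In particular $[G:K]$ is as large as we like.

Given $\psi$, choose $\xi\in\C^*$ with $\xi^{p^e}=\psi(z)$. As in Step~2, the formula
\[
\psi_1\bigl(s(1+p^jx)\bigr)=\psi(\pi(s))\,\xi^{\chi(x)}
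\]
defines a character of $K_1$. It extends $\psi\circ\phi$, and its order divides $p^{e+1}$. So the composition of $\psi\circ\phi$ with the transfer from $K_1$ to $K$ is $\psi_1^{[K_1:K]}=1$. Since the transfer is transitive, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.real}]
Let $z\in H$ be central, of order $p$ and without fixed points. Then no generator of $\langle z\rangle$ has a fixed point. By Lemma~\ref{lem.free}, the data of Proposition~\ref{prop.group} induce a free action with factor group $H$.

Conversely, let $G$ act freely with factor group $H$. By Lemma~\ref{lem.free}, an element of prime order $q$ in $G$ gives rise to an element of order $q$ in $H$. So $G$ is a $p$-group, and it has a central element $a$ of order $p$. This element is its only conjugate. Thus the lemma shows that $a\in K$ and that $\phi(a)$ has no fixed point. Finally, $\phi(a)$ is central in $\phi(K)=H$.
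\end{proof}

\section{Infinitesimal rigidity}

Deformations of products are described by the following result of Kr\"oncke, which is also the basis of \cite{akww}. We need it only in the absence of parallel vector fields.

\begin{theorem*}[{\cite[Propositions~4.5 and~4.6]{kroencke}}]
Let $(X_1,g_1)$ and $(X_2,g_2)$ be closed stable Ricci-flat manifolds of dimensions $n_1$ and $n_2$ without non-zero parallel vector fields. Then their product is stable, and
\[
\cE(X_1\times X_2)=\R(n_2g_1-n_1g_2)\oplus\cE(X_1)\oplus\cE(X_2).
\]
\end{theorem*}

\begin{proposition}\label{prop.def}
Let $X$ be simply connected and irreducible, with a non-zero parallel spinor. Let $G$ act freely on $X^n$, transitively on the factors and with factor group $H$. Then $M=X^n/G$ is stable, and $\cE(M)\cong\cE(X)^H$.
\end{proposition}

\begin{proof}
Let $X_i$ be the factors and $g_i$ their metrics. By induction, $X^n$ is stable and
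\[
\cE(X^n)=\Bigl\{\sum c_ig_i\Bigm|\sum c_i=0\Bigr\}\oplus\bigoplus_i\cE(X_i).
\]
Stability passes to $M$, and $\cE(M)$ is the $G$-invariant part of this space. By transitivity the first summand has no invariant element other than zero. An invariant element of the second is determined by its component in $\cE(X_1)$, which can be any element fixed by $K$.
\end{proof}

Now let $X$ be a K3 surface with a Ricci-flat metric. We denote by $\cH^\pm(X)\subset H^2(X;\R)$ the spaces of self-dual and anti-self-dual harmonic forms, of dimensions $3$ and $19$. The self-dual ones are parallel and trivialise $\Lambda^+$. Since the bundle of trace-free symmetric tensors is $\Lambda^+\otimes\Lambda^-$, there is an isomorphism
\begin{equation}\label{eq.K3}
\cE(X)\cong\Hom(\cH^+(X),\cH^-(X)),
\end{equation}
which is natural under isometries. The surface in the next proposition is a symmetric member of Horikawa's family of coverings of Enriques surfaces \cite{horikawa}.

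\begin{proposition}\label{prop.K3}
There is a K3 surface $X$ with a Ricci-flat K\"ahler metric and a finite $2$-group $H$ of holomorphic isometries such that:
\begin{enumerate}[(i)]
\item the centre of $H$ contains an involution without fixed points;
\item $H^2(X;\R)^H$ is spanned by the K\"ahler class, and $H^1(X,T_X)^H=0$;
\item $\Hom_H(\cH^+(X),\cH^-(X))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\subset Q=\PP^1\times\PP^1$ be the curve of bidegree $(4,4)$ with affine equation
\[
F=1+x^4+y^4-x^4y^4=0.
\]
Fix $\zeta$ with $\zeta^4=-1$. The curve is invariant under the maps
\[
(x,y)\mapsto(ix,y),\quad (x,y)\mapsto(x,iy),\quad
\sigma(x,y)=(y,x),\quad \rho(x,y)=(1/x,\zeta y).
\]
Let $\bar H$ be the group they generate. It is contained in the wreath product $D\wr\Z/2$, where $D$ is the dihedral group of order $16$ generated by $x\mapsto\zeta x$ and $x\mapsto1/x$. So $\bar H$ is a $2$-group, and $\tau(x,y)=(-x,-y)$ is central in it.

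At an affine critical point of $F$ we have $x^4=1$, $y^4=1$ or $x=y=0$, and then $F$ equals $2$ or $1$. The images of the affine chart under $\bar H$ cover $Q$. Hence $B$ is smooth, and it avoids the four fixed points of $\tau$.

The double covering $X=\{w^2=F\}$ of $Q$ is a K3 surface with holomorphic $2$-form $\Omega=dx\wedge dy/w$. Let $\iota$ be its covering involution, and let $H$ be the group of all lifts of elements of $\bar H$. It is a $2$-group which fixes the pull-back $\omega$ of the class of bidegree $(1,1)$. By Yau's theorem $\omega$ contains a unique Ricci-flat K\"ahler metric, and $H$ preserves it.

(i) The lift $z(x,y,w)=(-x,-y,-w)$ of $\tau$ is an involution. It exchanges the two points over each fixed point of $\tau$, so it has no fixed points. It maps $\Omega$ to $-\Omega$, whereas the other lift $z\iota$ preserves $\Omega$. Every conjugate of $z$ in $H$ is a lift of $\tau$ which maps $\Omega$ to $-\Omega$. Hence $z$ is central.

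(ii) The $\iota$-invariant part of $H^2(X;\R)$ is $H^2(Q;\R)$, and $\sigma$ exchanges the two rulings. This gives the first assertion.

The $\iota$-invariant part of the direct image of $T_X$ is $T_Q(-\log B)$. Let $N_B$ be the normal bundle of $B$. From the sequence $0\to T_Q(-\log B)\to T_Q\to N_B\to0$ and $H^1(Q,T_Q)=0$ we obtain an $\bar H$-equivariant isomorphism
\[
H^1(X,T_X)^\iota\cong H^0(B,N_B)/H^0(Q,T_Q).
\]
Here $H^0(B,N_B)$ is the space of rational functions $f/F$, with $f$ of bidegree at most $(4,4)$, modulo constants. The part of the quotient which is invariant under $x\mapsto ix$ and $y\mapsto iy$ is therefore
\[
\{f=a+bx^4+cy^4+dx^4y^4\}\,/\,\langle F,\ x\partial_xF,\ y\partial_yF\rangle .
\]
This is a line with coordinate $-a+b+c+d$. Pull-back of $f/F$ by $\rho$ replaces $(a,b,c,d)$ with $(b,a,-d,-c)$, so it acts on the line by $-1$. Thus $H^1(X,T_X)^H=0$.

(iii) The complexification of $\cH^+(X)$ is spanned by $\omega$, $\Omega$ and $\bar\Omega$, and that of $\cH^-(X)$ is the primitive part of $H^{1,1}(X)$. By (ii), the latter contains no invariant vector. Contraction with $\Omega$ identifies $H^1(X,T_X)$ with $H^{1,1}(X)$. So, again by (ii), it contains no vector on which $H$ acts as it does on $\Omega$. By conjugation the same holds for $\bar\Omega$.
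\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}, parts (i) and (ii)]
Take $X$, $H$ and $z$ from Proposition~\ref{prop.K3}, and $G$, $K$ and $\phi$ from Proposition~\ref{prop.group}. The induced action on $X^n$ is holomorphic, isometric and free. We let $M=X^n/G$ with the quotient metric $g$. Here $n=[G:K]$ can be arbitrarily large.

Let $\psi$ be the character by which $H$ acts on $\C\Omega$. The $2$-forms $\Omega_i$ of the factors commute, and $G$ acts on $\Omega_1\wedge\dots\wedge\Omega_n$ by $\psi\circ\phi\circ\Ver$. This character is trivial. So $M$ has a parallel holomorphic volume form, and its holonomy lies in $\mathrm{SU}(2n)$.

By the K\"unneth formula, $H^2(X^n;\R)$ and $H^1(X^n,T_{X^n})$ are the direct sums of the corresponding spaces of the factors. Taking invariants gives $H^2(M;\R)\cong H^2(X;\R)^H=\R$ and $H^1(M,T_M)\cong H^1(X,T_X)^H=0$. Finally, $g$ is stable and $\cE(M,g)=0$, by Proposition~\ref{prop.def}, equation \eqref{eq.K3} and Proposition~\ref{prop.K3}\,(iii).
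\end{proof}

\section{Applications}

For abelian factor groups the group $G$ can be kept small enough to be written down.

\begin{corollary}\label{cor.quintic}
The Sylow $5$-subgroup $G$ of $\mathrm{SL}_2(\Z/125)$ acts freely on the product of $25$ Fermat quintic threefolds in such a way that the quotient is a strictly stable Ricci-flat K\"ahler manifold. In particular, there is an isolated Ricci-flat metric in real dimension $150$.
\end{corollary}

\begin{proof}
Let $X=\{x_0^5+\dots+x_4^5=0\}\subset\PP^4$, with the Ricci-flat metric in the hyperplane class. A vector $h\in\F_5^5$ acts by multiplying $x_r$ with $e^{2\pi ih_r/5}$. Put
\[
H=\{h\mid h_0+h_1=h_2+h_3\}/\langle(1,1,1,1,1)\rangle\cong(\Z/5)^3,
\qquad z=(1,4,2,3,0).
\]
The fixed points of $z$ in $\PP^4$ are the coordinate points, which do not lie on $X$.

Since $b_2(X)=1$, the space $\cE(X)$ is $H^1(X,T_X)$ \cite[Chapter~12]{besse}. It has a basis of monomials of degree $5$ with all exponents at most $3$. Such a monomial is $H$-invariant only if its exponent vector is a multiple of $(1,1,4,4,0)$ modulo~$5$. These multiples, with entries between $0$ and $4$, have degree $0$ or $10$. Hence $\cE(X)^H=0$.

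Let $G$ consist of the matrices which are upper unitriangular modulo $5$, so that $|G|=5^7$. Let $K$ be the subgroup of matrices
\[
\begin{pmatrix}1+5a&25b\\5c&1+5d\end{pmatrix}.
\]
It has index $25$. The map $(a,c,b)\bmod5$ is an epimorphism $\phi\colon K\to(\Z/5)^3$. We identify its target with $H$ so that $(0,0,1)$ corresponds to $z$.

Represent an element of $G$ by an integer matrix $1+y$. Then $y^2\equiv0\bmod5$, and
\[
(1+y)^5-1=5y\,(1+2y+2y^2+y^3+y^4/5).
\]
The last factor is invertible modulo $5$. So the elements of order $5$ are the matrices $1+25x$ with $0\neq x\in\mathfrak{sl}_2(\F_5)$. They lie in $K$, and $\phi(1+25x)=z^{x_{12}}$. Conjugation by $1+tE_{12}$ replaces $x_{12}$ with $x_{12}-2tx_{11}-t^2x_{21}$, which is non-zero for some $t\in\F_5$. Lemma~\ref{lem.free} and Proposition~\ref{prop.def} complete the proof.
\end{proof}

The next corollary uses part (iii) of Theorem~\ref{thm.main}, which is proved in the last section.

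\begin{corollary}
Let $(M,g)$ be as in Theorem~\ref{thm.main}.
\begin{enumerate}[(i)]
\item The set $\Mpara(M)$ contains all Ricci-flat metrics on $M$, and it is a single orbit of the group of scalings and diffeomorphisms.
\item The Yamabe invariant of $M$ is zero. Up to diffeomorphisms it is attained by exactly one conformal class.
\item A Ricci flow which starts sufficiently close to $g$ converges to a metric homothetic to $g$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate. Part (ii) holds because a conformal class with non-negative Yamabe constant contains a metric of non-negative scalar curvature. Near a stable Ricci-flat metric whose infinitesimal deformations are integrable, the Ricci flow converges to a Ricci-flat metric \cite{sesum,haslhofer}. So (iii) follows from (i).
\end{proof}

\section{Global rigidity}

Let $Y$ be a K3 surface with a Ricci-flat metric. The space $\cH^+(Y)$ has a natural orientation, given by the K\"ahler forms of parallel complex structures $I$, $J$ and $IJ$. Isometries respect it. We use the following form of the global Torelli theorem.

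\begin{theorem*}[Torelli theorem for K3 metrics]
Let $X$ and $Y$ be Ricci-flat K3 surfaces of the same volume. Let $\theta\colon H^2(X;\Z)\to H^2(Y;\Z)$ be an isometry of lattices which maps $\cH^+(X)$ onto $\cH^+(Y)$ and preserves the orientations of these spaces. Then $\theta=f^*$ for a unique isometry $f\colon Y\to X$.
\end{theorem*}

Indeed, for corresponding choices of parallel complex structures, $\theta$ is a Hodge isometry which maps the K\"ahler class to the K\"ahler class. So it is induced by a unique biholomorphism \cite[Theorem~VIII.11.1]{bhpv}, and this is an isometry by the uniqueness part of the Calabi--Yau theorem.

\begin{proof}[Proof of Theorem~\ref{thm.main}, part (iii)]
Let $M=X^n/G$ be the manifold constructed above, with factors $X_1,\dots,X_n$, and let $Y$ be the universal Riemannian covering of $(M',g')$. A homeomorphism $M'\to M$ identifies the group of deck transformations of $Y$ with $G$ and lifts to a $G$-equivariant homeomorphism $h\colon Y\to X^n$.

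\smallskip
\emph{Step 1: $Y$ is a product of K3 surfaces.} This is the usual index argument, compare \cite{hitchin,futaki}. The manifold $Y$ is spin, because $w_2$ is a homotopy invariant. By the topological invariance of rational Pontryagin classes \cite{novikov}, $|\hat A(Y)|=\hat A(X)^n=2^n$. So $Y$ has a non-zero harmonic spinor. As the scalar curvature is non-negative, this spinor is parallel, and $Y$ is Ricci-flat.

Write $Y=Y_1\times\dots\times Y_r$ as a product of simply connected irreducible manifolds. Each $Y_i$ is spin and Ricci-flat, with $\hat A(Y_i)\neq0$. Hence $\dim Y_i=4k_i$, and $|\hat A(Y_i)|$ is at most the dimension of the space of parallel spinors. By Table~\ref{tab} we get $|\hat A(Y_i)|\leq2^{k_i}$, with equality only if $k_i=1$. Since $\sum k_i=n$ and $\prod|\hat A(Y_i)|=2^n$, equality holds for all $i$. Thus $r=n$, and every $Y_i$ is a K3 surface with a Ricci-flat metric.

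\smallskip
\emph{Step 2: the cohomology ring determines the factors.} Let $v=\sum v_i$ with $v_i\in H^2(X_i;\R)$. By the K\"unneth formula, $v^2=0$ if and only if at most one $v_i$ is non-zero and this $v_i$ is isotropic. The non-zero isotropic vectors of a form of signature $(3,19)$ form a connected set which spans the space. So the subspaces $H^2(X_i;\R)$ are the spans of the connected components of $\{v\neq0\mid v^2=0\}$.

The products of integral classes in such a subspace generate an infinite cyclic subgroup of $H^4$. Exactly one of its two generators gives a form of signature $(3,19)$. So the ring also determines the intersection forms.

The same applies to $Y$. After renumbering, $h^*$ is therefore the direct sum of isometries of lattices
\[
\theta_i\colon H^2(X_i;\Z)\to H^2(Y_i;\Z).
\]
Since $h$ is equivariant, $G$ permutes the $Y_i$ in the same way as the $X_i$. In particular all $Y_i$ are isometric. We rescale $g'$ so that they have the volume of $X$.

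\smallskip
\emph{Step 3: the periods agree.} The group $K$ preserves $Y_1$ and acts on it by isometries, and it acts on $H^2(X_1;\R)$ through $H$. Hence $\theta_1^{-1}(\cH^+(Y_1))$ is an $H$-invariant positive definite subspace of dimension three. Such a subspace is the graph of an $H$-equivariant linear map $\cH^+(X_1)\to\cH^-(X_1)$. By Proposition~\ref{prop.K3}\,(iii) this map vanishes. Using the action of $G$, we conclude that $\theta_i$ maps $\cH^+(X_i)$ onto $\cH^+(Y_i)$ for all $i$.

Let $\epsilon_i=\pm1$ according to whether this map preserves or reverses the orientation. The group $G$ acts by isometries on both products and is transitive on the factors. So $\epsilon_i=\epsilon$ does not depend on $i$. The Torelli theorem gives isometries $f_i\colon Y_i\to X_i$ with $f_i^*=\epsilon\theta_i$. Their product is an isometry $f\colon Y\to X^n$ with $f^*=\epsilon h^*$ on $H^2$.

\smallskip
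\emph{Step 4: $f$ is equivariant.} Let $\gamma\in G$. By Step~3, the isometry $\gamma^{-1}\circ f\circ\gamma\circ f^{-1}$ of $X^n$ acts trivially on $H^2$. It therefore preserves each factor, and it is the identity on each factor by the uniqueness statement in the Torelli theorem. Hence $f$ is $G$-equivariant and descends to an isometry from the rescaled manifold $(M',g')$ onto $(M,g)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akww} B.~Ammann, K.~Kr\"oncke, H.~Wei\ss{}, F.~Witt, \emph{Holonomy rigidity for Ricci-flat metrics}, Math. Z. 291 (2019), 303--311.

\bibitem{ak} L.~Auslander, M.~Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. 65 (1957), 411--415.

\bibitem{bhpv} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{bcg} I.~Bauer, F.~Catanese, F.~Grunewald, \emph{Beauville surfaces without real structures}, in: Geometric methods in algebra and number theory, Birkh\"auser, 2005, 1--42.

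\bibitem{bg} I.~Bauer, C.~Gleissner, \emph{Towards a classification of rigid product quotient varieties of Kodaira dimension 0}, Boll. Unione Mat. Ital. 15 (2022), 17--41.

\bibitem{besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{braun} V.~Braun, \emph{The 24-cell and Calabi--Yau threefolds with Hodge numbers $(1,1)$}, J. High Energy Phys. 2012, no.~5, 101.

\bibitem{cg} J.~Cheeger, D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem{dww} X.~Dai, X.~Wang, G.~Wei, \emph{On the stability of Riemannian manifold with parallel spinors}, Invent. Math. 161 (2005), 151--176.

\bibitem{ddms} J.~Dixon, M.~du Sautoy, A.~Mann, D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{futaki} A.~Futaki, \emph{Scalar-flat closed manifolds not admitting positive scalar curvature metrics}, Invent. Math. 112 (1993), 23--29.

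\bibitem{haslhofer} R.~Haslhofer, \emph{Perelman's lambda-functional and the stability of Ricci-flat metrics}, Calc. Var. Partial Differential Equations 45 (2012), 481--504.

\bibitem{hs} G.~Hiss, A.~Szczepa\'nski, \emph{On torsion free crystallographic groups}, J. Pure Appl. Algebra 74 (1991), 39--56.

\bibitem{hitchin} N.~Hitchin, \emph{Compact four-dimensional Einstein manifolds}, J. Differential Geom. 9 (1974), 435--441.

\bibitem{horikawa} E.~Horikawa, \emph{On the periods of Enriques surfaces.~I}, Math. Ann. 234 (1978), 73--88.

\bibitem{joyce} D.~Joyce, \emph{Compact manifolds with special holonomy}, Oxford Univ. Press, 2000.

\bibitem{kroencke} K.~Kr\"oncke, \emph{On infinitesimal Einstein deformations}, Differential Geom. Appl. 38 (2015), 41--57.

\bibitem{krug} A.~Krug, \emph{Varieties with $\PP$-units}, Trans. Amer. Math. Soc. 370 (2018), 7959--7983.

\bibitem{novikov} S.~P.~Novikov, \emph{Topological invariance of rational classes of Pontrjagin}, Dokl. Akad. Nauk SSSR 163 (1965), 298--300.

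\bibitem{ss} P.~Schwahn, U.~Semmelmann, \emph{Einstein metrics, their moduli spaces and stability}, arXiv:2507.18463.

\bibitem{sesum} N.~Sesum, \emph{Linear and dynamical stability of Ricci-flat metrics}, Duke Math. J. 133 (2006), 1--26.

\bibitem{wang89} M.~Y.~Wang, \emph{Parallel spinors and parallel forms}, Ann. Global Anal. Geom. 7 (1989), 59--68.

\bibitem{wang91} M.~Y.~Wang, \emph{Preserving parallel spinors under metric deformations}, Indiana Univ. Math. J. 40 (1991), 815--844.

\end{thebibliography}

\end{document}
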